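\documentclass{article}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bprf}{\noindent{\bf Proof}.\hspace{2mm}}
\newcommand{\eprf}{\hspace*{\fill} $\Box$\medskip}
\newcommand{\KPo}{{\sf KP}\omega}
\newcommand{\KPP}{{\sf KP}\Pi_{N+1}}
\newcommand{\calc}{{\mathcal C}}
\newcommand{\calh}{{\mathcal H}}
\newcommand{\rk}{\mathit{rank}}

\title{Conservations of first-order reflections\\ without cut-elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
T. Arai proved for $N\geq 2$ that $\KPP$ is $\Pi_{N+1}$-conservative over
the iterations below $\varepsilon_{\Omega+1}$ of the $\Pi_{N}$-recursively Mahlo operation.
We give a short model-theoretic proof, which needs neither infinitary derivations
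nor a fixed point theory.
\end{abstract}

\section{Introduction}\label{sect:introduction}

A weakly compact cardinal survives long iterations of the Mahlo operation.
The reflecting ordinals of Richter and Aczel \cite{RA} behave in the same way,
and for them one can say exactly how much iteration of a lower reflection is contained in the next one.
We start with the definitions. Our reference for admissible sets is \cite{Barwise}.

The theory $\KPo$ consists of Extensionality, Pair, Union, Infinity, $\Delta_{0}$-Separation,
$\Delta_{0}$-Collection, and Foundation
\[
\exists x\,\varphi(x)\to\exists x[\varphi(x)\land\lnot\exists y(y\in x\land\varphi(y))]
\]
for all formulas $\varphi$.
A set $z$ is \textit{admissible} if it is a transitive model of $\KPo$.
This is expressed by a $\Delta_{0}$-formula $ad^{z}$.
The classes $\Pi_{i}$ are those of the L\'evy hierarchy.\footnote{In \cite{Arai}
they are also declared closed under bounded quantifiers.
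However, the definition of $RM_{i}$ there requires a universal $\Pi_{i}$-formula, and the literal closure has none.
Indeed $L_{\omega_{1}^{CK}}$ is the range of a partial $\Sigma_{1}$-map on $\omega$, so in it $\exists x$ can be traded for
$\exists n\in\omega\,\forall x$, and every formula is equivalent to one in the closure of $\Pi_{2}$.
We therefore keep to the usual classes.}
The theory $\KPP$ adds to $\KPo$, for each $\Pi_{N+1}$-formula $\varphi$, the reflection axiom
\[
\varphi(\vec{a})\to\exists z[ad^{z}\land\vec{a}\in z\land\varphi^{z}(\vec{a})].
\]

Let $i\geq 2$, let $P$ be a non-empty transitive set or the universe $V$, and let ${\mathcal X}$ be a class of transitive sets.
We write $P\in RM_{i}({\mathcal X})$ if every $\Pi_{i}$-sentence with parameters from $P$ that is true in $P$
is also true in some $Q\in{\mathcal X}\cap P$ containing these parameters.
By means of a universal $\Pi_{i}$-formula this is a single statement, even for $P=V$.
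The operation is iterated along a $\Delta$-relation $\prec$ by
\[
P\in RM_{i}(a;\prec)\ \Leftrightarrow\
a\in P\land\forall b\in P\,[(P\models b\prec a)\to P\in RM_{i}(RM_{i}(b;\prec))].
\]
The diagonal lemma solves this recursion by a $\Pi_{i+1}$-formula $rm(a)$,
so that $P\in RM_{i}(a;\prec)$ means $a\in P\models rm(a)$.

Arai \cite{Arai} showed that the $\Pi_{N+1}$-consequences of $\KPP$ are axiomatized by iterations of $RM_{N}$
(Theorem \ref{th:main} below).
His proof, which is the only one we know in the literature, builds on Rathjen \cite{Rathjen} and Buchholz \cite{Buchholz}.
It embeds $\KPP$ in an infinitary calculus, eliminates the cuts, and then eliminates the reflection rule.
The derivations branch over the whole universe, so the argument is formalized in an intuitionistic fixed point theory.
This theory is removed in the end by a separate conservation theorem, cf.\ \cite{AraiZF, AraiFix}.

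In this paper we prove the theorem by a Henkin construction.
We measure by an ordinal how consistent a finite set of sentences is.
For $\Pi_{N}$-sentences the measure is given by the iterations of $RM_{N}$,
and an explicit first-order definition extends it to one more quantifier at the cost of one exponential.
A two-case argument (Lemma \ref{lem:decision}) then does the work of cut-elimination.
No derivations occur, so there is nothing to formalize afterwards,
and the conservation is proved without transfinite induction beyond Foundation itself.
On the other hand we do not obtain an explicit transformation of proofs.

Several ingredients are borrowed.
Models of induction were built inside nonstandard models of arithmetic, with one exponential for each quantifier,
by Paris \cite{Paris}, Sommer \cite{Sommer}, and Avigad and Sommer \cite{AS}.
This is the method closest to ours.
The classes in Definition \ref{df:C} are ranked versions of Smullyan's consistency properties \cite{Smullyan},
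and the passage from $\gamma$ to $\gamma+\omega^{\alpha}$ in them imitates Gentzen's jump \cite{Gentzen}.
Our hulls $\calh(p)$ play the part of the controlling operators of \cite{Buchholz, Arai},
and the ordinals in Lemma \ref{lem:foundation} are suggested by the usual embedding of Foundation.
Lemma \ref{lem:reflection} is a semantic form of the main case in Arai's elimination of the reflection rule.
A similar step underlies Beklemishev's reduction property \cite{Beklemishev}.
For that property in the setting of finitely iterated $\beta_{n}$-model reflection, see Suzuki \cite{Suzuki}.

\section{Conservation}\label{sect:conservation}

Write $\Omega$ for the order type of the class of ordinals.
As in \cite{Arai}, the `ordinals' below $\varepsilon_{\Omega+1}$ are coded by sets through their Cantor normal forms,
and $<^{\varepsilon}$ is the canonical $\Delta$-ordering of the codes.
We identify these ordinals with their codes, denote them by $\alpha,\beta,\gamma,\delta$, and write $<$ for $<^{\varepsilon}$.
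Put $\omega_{0}(\alpha)=\alpha$ and $\omega_{n+1}(\alpha)=\omega^{\omega_{n}(\alpha)}$.

The theory $\KPo$ proves that $<$ is linear, and that $\alpha+\beta$, $\omega^{\alpha}$ and $\Omega\cdot k$ $(k\in\omega)$
are total $\Sigma$-operations obeying the usual laws. In particular
\begin{equation}\label{eq:split}
\beta<\alpha\ \to\ (\gamma+\omega^{\beta})+\omega^{\beta}\leq\gamma+\omega^{\alpha}.
\end{equation}
The ordering and these operations are absolute for admissible sets.
Moreover, for each $n$ and each formula, $\KPo$ proves transfinite induction along $<$ up to $\omega_{n}(\Omega+1)$,
see \cite{AraiZF}.

Fix $N\geq 2$, and abbreviate $RM_{N}(\alpha;<^{\varepsilon})$ to $RM_{N}^{\alpha}$.
The following two elementary facts are also used in \cite{Arai}.

\begin{proposition}[in $\KPo$]\label{prp:RM}
Let $P\in RM_{N}^{\alpha}$ be an admissible set or $V$, and let $\beta\in P$ with $\beta<\alpha$.
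\begin{enumerate}
\item $P\in RM_{N}^{\beta}$.
\item If $\beta>0$, then any finitely many $\Pi_{N}$-sentences true in $P$ are true in an
admissible $Q\in RM_{N}^{\beta}\cap P$ containing their parameters.
\end{enumerate}
\end{proposition}
\bprf
The first assertion holds because $<$ is transitive.
For the second, reflect the conjunction of the given sentences together with
$\omega=\omega$, $0<\beta$, and the $\Pi_{2}$-sentence stating closure under the finite basis of rudimentary functions \cite{Jensen}.
The resulting $Q\in RM_{N}^{\beta}\cap P$ is transitive and rudimentarily closed, and $\omega\in Q$.
So it satisfies all axioms of $\KPo$ except possibly $\Delta_{0}$-Collection.
As $Q\models 0<\beta$, it reflects $\Pi_{2}$-sentences to transitive sets, which gives $\Delta_{0}$-Collection.
\eprf

\begin{theorem}[Arai \cite{Arai}]\label{th:main}
Let $N\geq 2$ and
\[
T_{N}:=\KPo+\{V\in RM_{N}^{\omega_{n}(\Omega+1)}:n\in\omega\}.
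\]
Then $\KPP$ is a $\Pi_{N+1}$-conservative extension of $T_{N}$.
\end{theorem}

To see that $\KPP$ extends $T_{N}$, argue in $\KPP$ and assume $rm(\beta)$ for all $\beta<\alpha$.
If $\beta<\alpha$ and $\sigma$ is a true $\Pi_{N}$-sentence, then reflecting $rm(\beta)\land\sigma$
yields a $Q\in RM_{N}^{\beta}$ with $Q\models\sigma$. Hence $rm(\alpha)$.
Transfinite induction now gives each axiom of $T_{N}$.
The conservation occupies section \ref{sect:proof}.

\section{Proof of Theorem \ref{th:main}}\label{sect:proof}

Given a model of $T_{N}$ in which a $\Pi_{N+1}$-sentence $A$ fails,
we shall find a transitive substructure that satisfies $\lnot A$ and any prescribed finite part of $\KPP$.
Up to the end of Lemma \ref{lem:foundation} we reason in $\KPo$.
The letter $m$ denotes an integer of the metatheory.

It saves cases to write formulas with a single connective, essentially Sch\"onfinkel's stroke \cite{Schoenfinkel}.
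From now on $\Pi_{0}$ is $\Delta_{0}$, with bounded quantifiers regarded as primitive symbols,
and $\Pi_{m+1}$ consists of the formulas in $\Pi_{m}$ and the formulas
\[
\lnot\exists\vec{x}\,(\varphi\land\psi)\qquad(\varphi,\psi\in\Pi_{m},\ \vec{x}\mbox{ non-empty}).
\]
Up to logical equivalence these are the usual classes. In particular every formula is equivalent to a member of one of them.

Sentences may have arbitrary sets as parameters, and $p,q,r,s$ denote finite sets of sentences.
Under the usual coding, a sentence or a finite set of sentences belongs to an admissible set
exactly when all its parameters do.

Let $\calh(p)$ be the class of those sets that belong to every admissible $P$ with $p\in P$.
It is transitive and contains $p$ and $\omega$.
It is closed under all provably total $\Sigma$-operations of $\KPo$,
such as pairing, union, $\Delta_{0}$-separation, $\rk$ and the ordinal operations above.
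If $p\subseteq q$ or $p\in\calh(q)$, then $\calh(p)\subseteq\calh(q)$.

\begin{definition}\label{df:refute}
{\rm
The set $p$ \textit{refutes} a sentence $\sigma$ if either $\sigma$ is a false $\Delta_{0}$-sentence, or
$\sigma\equiv\lnot\exists\vec{x}(\varphi(\vec{x})\land\psi(\vec{x}))$ and $\varphi(\vec{a}),\psi(\vec{a})\in p$ for some $\vec{a}$.
It \textit{decides} $\sigma$ if it contains or refutes $\sigma$.
}
\end{definition}

Both relations pass to supersets of $p$. If $p$ refutes $\sigma\in\Pi_{m+1}$, then so does $p\cap\Pi_{m}$.
Choosing a counterexample, we also see the following for $P$ admissible or $V$.
\begin{itemize}
\item[$(*)$]
A $\Pi_{N+1}$-sentence $\sigma\in P$ that is false in $P$ is refuted by a set $e\in P$ of at most two $\Pi_{N}$-sentences true in $P$.
\end{itemize}

\begin{definition}\label{df:C}
{\rm
For $m\geq N$ we define classes $\calc_{m}^{\alpha}$ of finite sets of $\Pi_{m}$-sentences.
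\begin{enumerate}
\item
$p\in\calc_{N}^{\alpha}$ iff $p\in P\models p$ for some admissible set $P\in RM_{N}^{1+\alpha}$.
\item
$p\in\calc_{m+1}^{\alpha}$ iff there is a pair $(q,\gamma)$, called a \textit{witness}, such that
\begin{enumerate}
\item
$p\cap\Pi_{m}\subseteq q\in\calc_{m}^{\gamma+\omega^{\alpha}}$ and $p,\gamma\in\calh(q)$;
\item
no $r\in\calc_{m}^{\gamma}$ with $r\supseteq q$ refutes a member of $p$.
\end{enumerate}
\end{enumerate}
}
\end{definition}

The recursion on $m$ takes place in the metatheory.
Thus for each $m$, `$p\in\calc_{m}^{\alpha}$' is an ordinary formula in the variables $p$ and $\alpha$.
The idea of the second clause is that $p$ is safe from refutation as long as the ordinal attached to an extension of $q$
does not fall below $\gamma$, and that there is room $\omega^{\alpha}$ above $\gamma$.

\begin{proposition}\label{prp:basic}
Let $m\geq N$ and $p\in\calc_{m}^{\alpha}$.
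\begin{enumerate}
\item {\rm (Monotonicity)} If $\beta\leq\alpha$ and $\beta\in\calh(p)$, then $p\in\calc_{m}^{\beta}$.
\item {\rm (Consistency)} $p$ refutes none of its members.
\end{enumerate}
\end{proposition}
\bprf
We use induction on $m$.
For $m=N$, Monotonicity follows from Proposition \ref{prp:RM}.1,
and Consistency holds because $p$ is true in a transitive set.

Let $(q,\gamma)$ witness $p\in\calc_{m+1}^{\alpha}$.
Both $\gamma+\omega^{\beta}$ and $\gamma$ lie in $\calh(q)$, so the induction hypothesis gives
$q\in\calc_{m}^{\gamma+\omega^{\beta}}$ and $q\in\calc_{m}^{\gamma}$.
By the former, $(q,\gamma)$ witnesses $p\in\calc_{m+1}^{\beta}$.
By the latter and (b), $q$ refutes no member of $p$. Since $p\cap\Pi_{m}\subseteq q$, neither does $p$.
\eprf

\begin{lemma}[Decision]\label{lem:decision}
Let $m\geq N$, $p\in\calc_{m}^{\alpha}$, $\beta<\alpha$, and let $\sigma$ be a $\Pi_{m}$-sentence.
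If $\beta,\sigma\in\calh(p)$, then some $p'\in\calc_{m}^{\beta}$ with $p'\supseteq p$ decides $\sigma$.
\end{lemma}
\bprf
We use induction on $m$.
For $m=N$, Monotonicity gives an admissible $P\in RM_{N}^{1+\beta}$ with $p\in P\models p$, and $\sigma\in P$.
Let $p'=p\cup\{\sigma\}$ if $P\models\sigma$. Otherwise let $p'=p\cup e$ with $e$ as in $(*)$.

Now let $(q,\gamma)$ witness $p\in\calc_{m+1}^{\alpha}$, and let $\sigma\in\Pi_{m+1}$.
Put $\delta=\gamma+\omega^{\beta}$. Then $\delta,\sigma\in\calh(q)$.

\medskip\noindent
{\bf Case 1}. Some $r\in\calc_{m}^{\delta}$ with $r\supseteq q$ decides $\sigma$.

We check that $(r,\gamma)$ witnesses $p\cup r\in\calc_{m+1}^{\beta}$.
Condition (a) holds since $(p\cup r)\cap\Pi_{m}=r\in\calc_{m}^{\gamma+\omega^{\beta}}$ and $\calh(q)\subseteq\calh(r)$.
For (b), let $s\in\calc_{m}^{\gamma}$ with $s\supseteq r$.
Then $s$ refutes no member of $p$ because $s\supseteq q$, and no member of $r$ by Consistency.
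So $p'=p\cup r$ is as required.

\medskip\noindent
{\bf Case 2}. There is no such $r$.

Then $\sigma\notin\Pi_{m}$, by the induction hypothesis applied to $q$ and $\delta<\gamma+\omega^{\alpha}$.
We check that $(q,\delta)$ witnesses $p\cup\{\sigma\}\in\calc_{m+1}^{\beta}$.
By (\ref{eq:split}) and Monotonicity we have $q\in\calc_{m}^{\delta+\omega^{\beta}}$, which gives (a).
For (b), let $r\in\calc_{m}^{\delta}$ with $r\supseteq q$.
It does not refute $\sigma$, by the case assumption.
It lies in $\calc_{m}^{\gamma}$ by Monotonicity, and hence refutes no member of $p$.
So $p'=p\cup\{\sigma\}$ is as required.
\eprf

For a $\Pi_{N+1}$-sentence $\sigma$ with parameters $\vec{a}$, let $\sigma^{*}$ be the $\Pi_{1}$-sentence
\[
\lnot\exists z\,(ad^{z}\land(\vec{a}\in z\land\sigma^{z})).
\]
The reflection axiom says that $\sigma$ and $\sigma^{*}$ are not both true.

\begin{lemma}[Reflection]\label{lem:reflection}
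Let $m>N$ and let $\sigma$ be a $\Pi_{N+1}$-sentence.
No $p\in\calc_{m}^{\alpha}$ contains both $\sigma$ and $\sigma^{*}$.
\end{lemma}
\bprf
Suppose that $p$ contains both, and let $(q,\gamma)$ be a witness for $p\in\calc_{m}^{\alpha}$.
If $m>N+1$, then $q\in\calc_{m-1}^{\gamma+\omega^{\alpha}}$ also contains both. So we may assume $m=N+1$.

Then $\sigma^{*}\in q$, and $q\in P\models q$ for an admissible $P\in RM_{N}^{1+\gamma+\omega^{\alpha}}$.
Since $\gamma\in\calh(q)\subseteq P$, Proposition \ref{prp:RM}.2 gives an admissible $Q\in RM_{N}^{1+\gamma}\cap P$
with $q\in Q\models q$. The parameters of $\sigma$ lie in $Q$, and $P\models\sigma^{*}$.
Therefore $\sigma$ is false in $Q$. Take $e\in Q$ as in $(*)$.
Now $Q$ shows that $q\cup e\in\calc_{N}^{\gamma}$, and $q\cup e$ refutes $\sigma\in p$. This contradicts (b).
\eprf

\begin{lemma}[Foundation]\label{lem:foundation}
Let $m>N$, $k\in\omega$, and let $\varphi(x)$ be a $\Pi_{m-1}$-formula with parameters and with exactly one free variable $x$.
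If $\varphi(a)\in p\in\calc_{m}^{\Omega\cdot(k+1)}$, then there are $b$ and $r\in\calc_{m}^{\Omega\cdot k}$ such that
$r\supseteq p$ and $r$ contains both $\varphi(b)$ and $\lnot\exists x(x\in b\land\varphi(x))$.
\end{lemma}
\bprf
Consider the class
\[
X=\{b:\exists q\supseteq p\,[\varphi(b)\in q\in\calc_{m}^{\Omega\cdot k+\rk(b)+1}]\}.
\]
By Monotonicity $a\in X$. Let $b$ be an $\in$-minimal member of $X$, and take a corresponding $q$.
By Lemma \ref{lem:decision}, some $r\in\calc_{m}^{\Omega\cdot k+\rk(b)}$ with $r\supseteq q$ decides
$\sigma:\equiv\lnot\exists x(x\in b\land\varphi(x))$.

Suppose $r$ refutes $\sigma$. Then it contains the sentences $d\in b$ and $\varphi(d)$ for some $d$.
The first is true by Consistency, so $\rk(d)+1\leq\rk(b)$.
Monotonicity yields $d\in X$, against the choice of $b$.
Hence $\sigma\in r$. Finally $r\in\calc_{m}^{\Omega\cdot k}$ by Monotonicity.
\eprf

We can now prove Theorem \ref{th:main}.
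Let $A$ be a $\Pi_{N+1}$-sentence that is not provable in $T_{N}$.
By compactness there is a countable model $M$ of $T_{N}+\lnot A$ with a nonstandard $c\in\omega^{M}$.
Fix $m>N$. We construct a model of $\lnot A$ and of $\KPP$ with Foundation restricted to $\Pi_{m-1}$-formulas.
Since $m$ is arbitrary, this will show that $\KPP\not\vdash A$.
The notions defined above are now interpreted in $M$.
Call a formula \textit{standard} if it results from a formula of the metatheory by substituting elements of $M$ for some variables.

By $(*)$ there is a finite set $p_{0}$ of $\Pi_{N}$-sentences, true in $M$, that refutes $A$.
For $N\leq j\leq m$ put $\alpha_{j}=\omega_{m-j}(\Omega\cdot c)$.
As $\Omega\cdot c<\omega^{\Omega+1}$, we have $1+\alpha_{N}<\omega_{m-N+1}(\Omega+1)$.
So the axiom
\begin{equation}\label{eq:axiom}
V\in RM_{N}^{\omega_{m-N+1}(\Omega+1)}
\end{equation}
and Proposition \ref{prp:RM}.2 give $p_{0}\in\calc_{N}^{\alpha_{N}}$.
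If $j<m$ and $p_{0}\in\calc_{j}^{\alpha_{j}}$, then $(p_{0},0)$ witnesses $p_{0}\in\calc_{j+1}^{\alpha_{j+1}}$,
condition (b) being a consequence of Consistency.
Thus $p_{0}\in\calc_{m}^{\Omega\cdot c}$.

Working outside $M$, list all standard $\Pi_{m}$-sentences $\sigma$ and all standard $\Pi_{m-1}$-formulas $\varphi(x)$
with exactly one free variable, each infinitely often.
For standard $i$ we choose
\[
p_{0}\subseteq p_{1}\subseteq p_{2}\subseteq\cdots\qquad\mbox{with }p_{i}\in\calc_{m}^{\Omega\cdot(c-i)}
\]
as follows.
If the $i$-th item is a sentence $\sigma\in\calh(p_{i})$, let $p_{i+1}$ decide $\sigma$, by Lemma \ref{lem:decision}.
If it is a formula $\varphi(x)$ and $p_{i}$ contains some $\varphi(a)$, let $p_{i+1}$ be the $r$ of Lemma \ref{lem:foundation}.
Otherwise let $p_{i+1}=p_{i}$, which Monotonicity allows. Put
\[
G=\bigcup_{i}p_{i},\qquad I=\bigcup_{i}\calh(p_{i}).
\]
Then $I$ is a transitive substructure of $M$, and it contains the parameters of all sentences in $G$.

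We claim that for each standard $\Pi_{m}$-sentence $\sigma$ with parameters in $I$,
\begin{equation}\label{eq:truth}
I\models\sigma\ \Leftrightarrow\ \sigma\in G.
\end{equation}
Such a $\sigma$ lies in $\calh(p_{i})$ for all large $i$, so it is eventually decided.
By Consistency, $\sigma\in G$ iff no $p_{i}$ refutes $\sigma$.
For $\sigma\in\Delta_{0}$ this means that $\sigma$ is true in $M$, or equivalently in $I$.
For $\sigma\equiv\lnot\exists\vec{x}(\varphi(\vec{x})\land\psi(\vec{x}))$ it means that
no $\vec{a}$ has $\varphi(\vec{a}),\psi(\vec{a})\in G$.
Here we may restrict $\vec{a}$ to $I$, since the values of variables that do not occur are irrelevant.
So (\ref{eq:truth}) follows by induction on $\sigma$.

It remains to read off the axioms from (\ref{eq:truth}).
\begin{itemize}
\item
Since $p_{0}$ refutes $A$, we have $A\notin G$. Hence $I\models\lnot A$.
\item
Let $\sigma$ be a standard $\Pi_{N+1}$-sentence true in $I$.
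Then $\sigma\in G$, so $\sigma^{*}\notin G$ by Lemma \ref{lem:reflection}, and $\sigma^{*}$ is false in $I$.
Hence $I$ satisfies the reflection axioms.
\item
Let $\varphi(x)\in\Pi_{m-1}$ be standard with $x$ free in it, and let $I\models\varphi(a)$. Then $\varphi(a)\in G$.
By construction $G$ contains $\varphi(b)$ and $\lnot\exists x(x\in b\land\varphi(x))$ for some $b\in I$,
and both are true in $I$. Hence $I$ satisfies Foundation for $\Pi_{m-1}$-formulas.
\item
Extensionality holds in $I$ by transitivity.
Infinity, Pair, Union and $\Delta_{0}$-Separation hold by the closure properties of the $\calh(p_{i})$.
Finally $\Delta_{0}$-Collection follows by reflecting its premise.
\end{itemize}
This proves Theorem \ref{th:main}.
\eprf

Apart from $\KPo$, the only axiom of $T_{N}$ used for a given $m>N$ was (\ref{eq:axiom}).
So this axiom suffices, over $\KPo$, for every $\Pi_{N+1}$-sentence that has a proof in $\KPP$
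with Foundation restricted to $\Pi_{m-1}$-formulas.

\end{document}
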